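\documentclass[11pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}{\noindent\textbf{Proof:}}{\hfill$\blacksquare$\medskip}

\newcommand{\eps}{\varepsilon}

\title{A Short Proof of the Reconstruction Bounds\\ for Random Colourings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sly proved that random $k$-colourings of the $\Delta$-ary tree have
non-reconstruction when $\Delta\le k[\log k+\log\log k+1-\log 2-o(1)]$ and,
following Mossel, Peres and Semerjian, reconstruction when
$\Delta\ge k[\log k+\log\log k+1+o(1)]$. We give a short, elementary and
self-contained proof of both bounds. Non-reconstruction follows from a single
scalar recursion, obtained by one application of the Cauchy--Schwarz inequality
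and valid however much information the leaves carry about the root.
Reconstruction follows from a union bound.
\end{abstract}

\section{Introduction}

Colour a large tree properly and uniformly at random, and reveal only its
leaves. The reconstruction problem asks whether the colour of the root can then
be guessed better than by chance. Questions of this kind arise in information
theory, in phylogenetics and in the study of random constraint satisfaction
problems.

For $k$ colours on the $\Delta$-ary tree, Sly \cite{Sly:09} placed the threshold
in a window of width $(\log 2+o(1))k$. The difficult half of his theorem is
non-reconstruction, which he proved by treating separately the regime where the
leaves nearly determine the root and the regime where they say almost nothing
about it. We show that one inequality covers both regimes and gives the same
constant $1-\log 2$. The theorem is not new; our contribution is the proof.

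\subsection{Definitions}

Let $T$ be the infinite tree with root $\rho$ in which each vertex has
$\Delta\geq1$ children. In the \emph{$k$-colouring model} the colour
$\sigma_\rho$ is uniform on $\{1,\ldots,k\}$, and each child independently takes
a uniform colour among the $k-1$ that differ from its parent's. On the first $n$
levels this produces a uniformly random proper colouring. Write $L(n)$ for the
colouring of level $n$, write $P_n^i$ for its law given $\sigma_\rho=i$, and
write $P_n=\frac1k\sum_i P_n^i$ for its unconditional law. All logarithms are
natural.

\begin{definition}
The model has \emph{non-reconstruction} if the total variation distance
$d_{TV}(P_n^i,P_n^j)$ tends to $0$ as $n\to\infty$ for all colours $i,j$.
Otherwise it has \emph{reconstruction}.
\end{definition}

By the symmetry of the colours it is enough to consider $i=1$ and $j=2$.

\subsection{Background}

Mossel and Peres \cite{MoPe:03} proved reconstruction for
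$\Delta\ge(1+o(1))k\log k$ by showing that the leaves then typically force the
colour of the root. Semerjian \cite{Semerjian:08} found the lower order terms in
this bound. In the other direction, Bhatnagar, Vera, Vigoda and Weitz
\cite{BVVW:11} proved non-reconstruction for $\Delta\le(1-o(1))k\log k$ by
coupling. Gu and Polyanskiy \cite{GuPo:20} derived the condition
$\Delta<\log k/\log\frac{k}{k-1}$ from a strong data processing inequality.
Neither argument reaches the term $k\log\log k$ in the following result of
\cite{Sly:09}, which Efthymiou \cite{Efthymiou:14} later extended to general
Galton--Watson trees.

\begin{theorem}\label{t:main}
As $k\to\infty$, random $k$-colourings of the $\Delta$-ary tree have
non-reconstruction if
\[
\Delta\le k[\log k+\log\log k+1-\log 2-o(1)],
\]
and have reconstruction if
\[
\Delta\ge k[\log k+\log\log k+1+o(1)].
\]
\end{theorem}

The proof in \cite{Sly:09} follows the expected posterior probability $x_n$ of
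the true colour of the root. An exchange argument, a Poisson coupling and an
iteration in several stages bring $x_n$ down to $2/k$. A separate expansion of
the tree recursion, with estimates of means, variances and covariances, then
takes it to $1/k$.

We follow the same quantity, rescaled to $\eps_n=(kx_n-1)/(k-1)$, and we reduce
moments by colour symmetry, as is done in \cite{Sly:09} following
\cite{BCMR:06}. The difference is in the recursion. We take likelihood ratios
$Z_1,\ldots,Z_k$ with respect to the measure that makes the subtrees of the root
independent. (Product reference measures were used for reconstruction by Janson
and Mossel \cite{JanMos:04}.) If $\bar Z$ is the average of these ratios, then
\[
1-\eps_{n+1}=E\frac{Z_1Z_2}{\bar Z}\ \ge\ \frac{(EZ_1Z_2)^2}{EZ_1Z_2\bar Z}.
\]
The right side involves only moments of degree two and three, which factor over
the subtrees. The inequality is an equality when the leaves carry no
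information, and it is still accurate enough when they nearly determine the
root. It therefore replaces both parts of the original argument. To our
knowledge it has not been applied to this problem before.

For reconstruction we use the forcing argument of \cite{MoPe:03,Semerjian:08},
with a union bound in place of the Poisson coupling of \cite{Sly:09}.

\subsection{Applications to Statistical Physics}

The reconstruction threshold on the tree is predicted to be the degree at which
the colourings of a sparse random graph split into clusters \cite{KMRSZ:07}.
Montanari, Restrepo and Tetali \cite{MRT:11} rigorously related reconstruction
for colourings of such graphs to reconstruction on trees. Recently Galanis and
Zhang \cite{GaZh:26} used Sly's bound as an input to an algorithm for sampling
colourings of $G(n,d/n)$. The relevant tree in these works has Poisson offspring
distribution. Our proof covers that case too, as explained in the closing
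remarks.

\subsection{Open Problem}

The true constant term is unknown. Sly and Zhang \cite{SlyZh:16} showed that the
constant $1$ in the reconstruction bound can be lowered. Using methods from
physics, Budzynski and Semerjian \cite{BuSe:20} estimated the true value as
$0.871$ and derived the lower bound $1+\log(2\sqrt2-2)\approx0.812$. We do not
improve either constant of Theorem \ref{t:main}. It would be interesting to know
whether a variant of the inequality above, with fractional moments, gives a
short proof of their lower bound.

\section{Proofs}

Throughout we assume $k\ge4$. We measure the information in level $n$ by
\begin{equation}\label{e:eps}
\eps_n=1-\sum_L\frac{P_n^1(L)P_n^2(L)}{P_n(L)},
\end{equation}
where the sum is over configurations with $P_n(L)>0$. For such $L$ put
\[
Y_i=Y_i(L)=\frac{1}{k-1}\left(1-\frac{P_n^i(L)}{P_n(L)}\right),
\qquad 1\le i\le k.
\]
We regard the $Y_i$ as random variables, with $L$ drawn from $P_n$. They are
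exchangeable by the symmetry of the colours. Since $P_n$ is the average of the
probability measures $P_n^i$,
\[
EY_i=0,\qquad \sum_{i=1}^kY_i=0,\qquad |Y_i|\le1 .
\]
These facts control their second and third moments.

\begin{lemma}\label{l:moments}
Let $r=\eps_n/(k-1)^2$. Then
\[
EY_1Y_2=-r,\qquad EY_1^2=(k-1)r,\qquad
|EY_1^2Y_2|\le r,\qquad |EY_1Y_2Y_3|\le r .
\]
\end{lemma}

\begin{proof}
The first identity follows on expanding $Y_1Y_2$ and using \eqref{e:eps}.
Multiply $\sum_iY_i=0$ in turn by $Y_1$, $Y_1^2$ and $Y_1Y_2$, and take
expectations. By exchangeability,
\begin{align*}
EY_1^2&=-(k-1)EY_1Y_2,\\
(k-1)EY_1^2Y_2&=-EY_1^3,\\
(k-2)EY_1Y_2Y_3&=-2EY_1^2Y_2 .
\end{align*}
These give the other three claims in order, since $|EY_1^3|\le EY_1^2$ and
$k-2\ge2$.
\end{proof}

\begin{corollary}\label{c:tv}
We have $0\le\eps_n\le1$, and if $\eps_n\to0$ then the model has
non-reconstruction.
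\end{corollary}

\begin{proof}
The upper bound is clear from \eqref{e:eps}, and the lower bound follows from
$EY_1^2\ge0$. By Lemma \ref{l:moments}, $E(Y_1-Y_2)^2=2kr$, so
\[
d_{TV}(P_n^1,P_n^2)=\frac{k-1}{2}\,E|Y_1-Y_2|\le\sqrt{k\eps_n/2}.
\]
\end{proof}

\subsection{Non-reconstruction}

The next lemma is the main step. It needs no assumption on $\Delta$ or on the
size of $\eps_n$.

\begin{lemma}\label{l:recursion}
Let $D=\Delta/(k-3)$. For every $n\ge0$,
\begin{equation}\label{e:recursion}
\eps_{n+1}\le\frac2k\,(1-\eps_{n+1})\left(e^{D\eps_n}-1\right).
\end{equation}
\end{lemma}

\begin{proof}
Write a configuration on level $n+1$ as $L=(L_1,\ldots,L_\Delta)$, with one
piece for each child of the root. Given $\sigma_\rho=i$, the pieces are
independent and each has law
\[
\frac1{k-1}\sum_{\ell\ne i}P_n^\ell=\frac{kP_n-P_n^i}{k-1}=(1+Y_i)P_n .
\]
Let $Q$ be the measure under which $L_1,\ldots,L_\Delta$ are independent with
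law $P_n$. Then $P_{n+1}^i$ and $P_{n+1}$ have the following densities with
respect to $Q$:
\[
Z_i=\prod_{j=1}^\Delta\bigl(1+Y_i(L_j)\bigr)\ge0
\qquad\text{and}\qquad
\bar Z=\frac1k\sum_{i=1}^kZ_i .
\]
Expectations involving the $Z_i$ are taken under $Q$. Definition \eqref{e:eps}
now reads $1-\eps_{n+1}=E[Z_1Z_2/\bar Z]$, with $0/0=0$. The Cauchy--Schwarz
inequality and exchangeability give
\begin{equation}\label{e:CS}
(EZ_1Z_2)^2\le E\frac{Z_1Z_2}{\bar Z}\cdot EZ_1Z_2\bar Z
=(1-\eps_{n+1})\left[\frac2k\,EZ_1^2Z_2+\frac{k-2}{k}\,EZ_1Z_2Z_3\right].
\end{equation}
Each of the three moments is the $\Delta$th power of the expectation of a
nonnegative factor. Expanding that factor and applying Lemma \ref{l:moments},
\begin{align*}
(EZ_1Z_2)^2&=(1+EY_1Y_2)^{2\Delta}
 &&\ge(1-2r)^\Delta,\\
EZ_1Z_2Z_3&=(1+3EY_1Y_2+EY_1Y_2Y_3)^\Delta
 &&\le(1-2r)^\Delta,\\
EZ_1^2Z_2&=(1+EY_1^2+2EY_1Y_2+EY_1^2Y_2)^\Delta
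 &&\le(1+(k-2)r)^\Delta .
\end{align*}
Here $1-2r>0$ because $r\le1/9$. Also, since $(k-1)^2-2\ge k(k-3)$,
\[
\frac{1+(k-2)r}{1-2r}=1+\frac{k\eps_n}{(k-1)^2-2\eps_n}\le e^{\eps_n/(k-3)} .
\]
Dividing \eqref{e:CS} by $(1-2r)^\Delta$ therefore yields
\[
1\le(1-\eps_{n+1})\left[\frac2k\,e^{D\eps_n}+\frac{k-2}k\right],
\]
which is \eqref{e:recursion} rearranged.
\end{proof}

\begin{lemma}\label{l:limit}
Let $D=\Delta/(k-3)$. If $2e^{D-1}<k\log\frac{k}{2D}$ then $\eps_n\to0$.
\end{lemma}

\begin{proof}
Suppose that $\eps=\limsup_n\eps_n$ is positive, and put $t=D\eps\in(0,D]$. Let
$n\to\infty$ in \eqref{e:recursion} along a subsequence on which
$\eps_{n+1}\to\eps$. After multiplying by $kD$ we obtain
\[
kt\le2(D-t)(e^t-1).
\]
The right side is at most $2Dte^t$, because $e^t-1\le te^t$. Hence
$t\ge\log\frac k{2D}$. The right side is also at most $2e^{D-1}$, because
$D-t\le e^{D-t-1}$. Thus $k\log\frac k{2D}\le kt\le2e^{D-1}$, contrary to the
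hypothesis.
\end{proof}

\subsection{Reconstruction}

As in \cite{MoPe:03,Semerjian:08,Sly:09}, we show that the leaves usually leave
only one possible colour for the root.

\begin{lemma}\label{l:forced}
Let $d=\Delta/k$. If $d>1$ and $e^{d-1}\ge kd$, then
$d_{TV}(P_n^1,P_n^2)\ge1-1/d$ for every $n$.
\end{lemma}

\begin{proof}
Call every vertex on level $n$ \emph{forced}. Working upwards, call $v$ forced
if each colour other than $\sigma_v$ appears on a forced child of $v$. By
induction, every proper colouring that agrees with $\sigma$ on level $n$ agrees
with it at all forced vertices.

Let $q_n$ be the probability that the root is not forced. By symmetry this
probability is unchanged by conditioning on $\sigma_\rho$. If $\sigma_\rho=1$
and the root is forced, then $P_n^2(L(n))=0$. Hence
$d_{TV}(P_n^1,P_n^2)\ge1-q_n$.

Now take depth $n+1$, condition on $\sigma_\rho=1$, and fix a colour $i\ne1$.
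Independently, each child of the root is forced and has colour $i$ with
probability $(1-q_n)/(k-1)$. A union bound over $i$ gives
\begin{equation}\label{e:union}
q_{n+1}\le(k-1)\left(1-\frac{1-q_n}{k-1}\right)^\Delta\le k\,e^{-d(1-q_n)} .
\end{equation}
So $q_n\le1/d$ implies $q_{n+1}\le ke^{1-d}\le1/d$. Since $q_0=0$, we have
$q_n\le1/d$ for all $n$.
\end{proof}

\subsection{Main Theorem}

\begin{proof} (Theorem \ref{t:main})
For a fixed $\beta$ let $d_\beta=\log k+\log\log k+\beta$, so that
$e^{d_\beta-1}=e^{\beta-1}k\log k$. We must show that, for large $k$, there is
non-reconstruction for all $\Delta\le kd_\beta$ if $\beta<1-\log2$, and
reconstruction for all $\Delta\ge kd_\beta$ if $\beta>1$.

In the first case $D=\Delta/(k-3)\le d_\beta+o(1)$. Therefore
\[
2e^{D-1}\le(2e^{\beta-1}+o(1))\,k\log k
\qquad\text{and}\qquad
k\log\frac k{2D}\ge(1-o(1))\,k\log k .
\]
As $2e^{\beta-1}<1$, Lemma \ref{l:limit} applies for large $k$, and Corollary
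\ref{c:tv} gives non-reconstruction.

In the second case $d=\Delta/k\ge d_\beta>1$ for large $k$. The function
$e^{d-1}/d$ is increasing for $d\ge1$, so
$e^{d-1}/d\ge(e^{\beta-1}-o(1))k$. As $e^{\beta-1}>1$, Lemma \ref{l:forced}
applies for large $k$ and gives reconstruction.
\end{proof}

\subsection*{Remarks}

The two thresholds solve $e^{d-1}/d\approx k/2$ and $e^{d-1}/d\approx k$. The
factor $2$ between them, which accounts for the $\log2$ in Theorem \ref{t:main},
enters in \eqref{e:CS}: exactly two of the $k$ terms $Z_1Z_2Z_i$ have a repeated
index.

The same proof works on the Galton--Watson tree with Poisson$(\Delta)$
offspring, with total variation averaged over the tree. Let $L(n)$ record the
first $n$ generations of the tree together with the colours of the $n$th. Lemma
\ref{l:moments} and Corollary \ref{c:tv} are unchanged. Under $Q$ the number of
pieces is now Poisson$(\Delta)$, so a power $m^\Delta$ becomes
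$e^{\Delta(m-1)}$. This gives
\[
(EZ_1Z_2)^2=e^{-2\Delta r},\qquad
EZ_1Z_2Z_3\le e^{-2\Delta r},\qquad
EZ_1^2Z_2\le e^{(k-2)\Delta r}.
\]
Since $k\Delta r\le D\eps_n$, inequality \eqref{e:CS} again implies
\eqref{e:recursion}. The middle term of \eqref{e:union} becomes
$(k-1)e^{-\Delta(1-q_n)/(k-1)}$, which satisfies the same upper bound. Hence
Lemmas \ref{l:limit} and \ref{l:forced} and Theorem \ref{t:main} hold for this
tree as stated.

\end{document}
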